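\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Global attraction for the exponential ordering]
{A short proof of global attraction for the exponential ordering, with an application to Nicholson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novo, Obaya, Sanz and Villarragut proved that a recurrent delay system which is monotone and strongly sublinear for the exponential ordering has a globally attracting copy of the base, as soon as one solution is bounded and uniformly strongly positive. An elementary proof is given, based on a comparison lemma and the Arzel\`a--Ascoli theorem. It allows the matrix which defines the ordering to depend on time. As a result, their sharpest criterion for almost periodic Nicholson systems follows by direct verification, and its limiting case is included.
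\end{abstract}
\keywords{Non-autonomous delay equations, exponential ordering, sublinearity, entire solutions, almost periodic Nicholson systems}
\subjclass[2020]{37C60, 37C65, 34K14, 92D25}
\maketitle

\section{Introduction}

Monotonicity and sublinearity often force a non-autonomous system to have a single positive regime, which attracts all the positive solutions. For skew-product semiflows over a minimal base, results of this type were obtained by Zhao~\cite{zhao} and N\'u\~nez et al.~\cite{nuos} when the positive cone has interior points; see also Chueshov~\cite{chue}. The exponential ordering of Smith and Thieme~\cite{st90,st91} makes many more functional differential equations (FDEs) monotone. However, its cone has empty interior among the continuous maps, and the semiflow is not jointly continuous on the Lipschitz maps.

Novo et al.~\cite{nosv} overcame this obstacle. Their main theorem, \cite[Theorem~3.7]{nosv}, provides a unique strongly positive minimal set, which is a copy of the base and attracts every strongly positive semiorbit. Its proof establishes relative compactness in the Lipschitz norm and uniform stability, the latter through the part metric. It then applies the structure theory of uniformly stable sets in~\cite{nos} to obtain minimal omega-limit sets with fiber distal flow extensions. The consequences for Nicholson systems, \cite[Theorems~4.5 and~4.7]{nosv}, also rely on the boundedness and persistence results of Obaya and Sanz~\cite{obsa}. The second of them requires, in addition, an approximation by functions with bounded primitive and a change of variables. Complementary criteria, for the usual ordering, were later given by Sanz and Villarragut~\cite{savi}.

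This paper proves these three theorems without any of those tools. The exponential ordering is the pointwise ordering of the pair $(y,y'-By)$, and we show that each system has at most one entire solution for which this pair is bounded and bounded away from zero. Since limits of translates are solutions of this kind, the existence, continuity and attractivity of the copy of the base all follow from that one uniqueness statement. Nothing in the argument requires $B$ to be constant. For Nicholson systems we can therefore put the decay rates into $B$, and monotonicity becomes a two-line estimate.

The ingredients have precedents. The comparison lemma uses the perturbation argument of~\cite[Proposition~3.1]{st91}, as does~\cite[Proposition~3.1]{nosv}. Improving an optimal multiplicative constant goes back to Krasnosel'ski\u{\i}~\cite{kras}. Returning in the remote past to a point of strong sublinearity is the device used, with the part metric, in the last step of the proof in~\cite{nosv} and earlier by Longo et al.~\cite[Theorem~4.10]{lno}. Deducing almost periodicity from uniqueness over the hull is the classical method of Favard and Amerio (see Fink~\cite{fink}). Orderings which vary with the base point appear, for neutral equations, in Obaya and Villarragut~\cite{obvi}. Our contribution is to apply the return argument to arbitrary entire solutions, before anything is known about minimal sets, so that the stability and structure theory can be dropped, and to use a variable matrix in place of the changes of variables.

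Section~\ref{sec-pre} introduces the ordering and the comparison lemma. The main theorem is proved in Section~\ref{sec-main}, and Section~\ref{sec-nich} deals with Nicholson systems. Results of~\cite{nosv} and~\cite{lno} are numbered as in their arXiv versions, and none of them is used in the proofs.

\section{Preliminaries on the exponential ordering and comparison of solutions}\label{sec-pre}

Let $(t,\w)\mapsto\w{\cdot}t$ be a minimal flow on a compact metric space $\W$. Thus every point of $\W$ is a limit of $\w{\cdot}t$ along some sequence $t_n\to\infty$, and also along some sequence $t_n\to-\infty$. Let $X=C([-r,0],\R^m)$, and let $X_L$ be the subspace of Lipschitz maps, with norm $\|\phi\|_L=\|\phi\|_\infty+\operatorname{Lip}(\phi)$. Inequalities between vectors are componentwise, $\gg$ means strict inequality in all components, and $\bar\ep$ is the vector with all components equal to $\ep$. With $y_t(s)=y(t+s)$ for $s\in[-r,0]$, we study the family
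\begin{equation}\label{fde}
 y'(t)=F(\w{\cdot}t,y_t)\,,\qquad \w\in\W\,,
\end{equation}
under the following assumption. (The labels are those of~\cite{nosv}, whose condition (F3) is not needed.)
\begin{itemize}
\item[\textbf{(F1)}] $F\colon\W\times X\to\R^m$ is continuous, $C^1$ in its second argument, and bounded on $\W\times X_1$ for every bounded $X_1\subset X$.
\end{itemize}
We use three basic facts from Hale and Verduyn Lunel~\cite[Chapter~2]{have}. Each $\phi\in X$ determines a unique maximal solution $y(t,\w,\phi)$. This solution is defined for all $t\ge0$ if it is bounded. Finally, if it exists on $[0,T]$, then the solution for $F+\bar\ep$ with the same initial map exists on $[0,T]$ for small $\ep$, and converges to it uniformly as $\ep\to0$. The induced skew-product semiflow is $\tau(t,\w,\phi)=(\w{\cdot}t,y_t(\w,\phi))$. A solution is \emph{entire} if it satisfies~\eqref{fde} on all of $\R$.

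Let $B(\w)$ be an $m\times m$ matrix which depends continuously on $\w\in\W$ and has nonnegative off-diagonal entries. For a locally Lipschitz map $y$ from an interval into $\R^m$, put
\[
 L_\w y(t)=\big(\,y(t),\;y'(t)-B(\w{\cdot}t)\,y(t)\,\big)\in\R^{2m}.
\]
Inequalities involving $L_\w$ are understood almost everywhere. Note that $L_\w$ is linear and that $L_{\w\cdot s}[y(s+\cdot)](t)=L_\w y(s+t)$. For $\phi,\psi\in X_L$ we define
\begin{align*}
 \phi\le_\w\psi&\iff L_\w\phi\le L_\w\psi\ \text{ on }[-r,0]\,,\\
 \phi\ll_\w\psi&\iff L_\w\phi+\bar\ep\le L_\w\psi\ \text{ on }[-r,0]\text{ for some }\ep>0\,.
\end{align*}
When $B$ is constant, these are the relations $\le_B$ and $\ll_B$ of~\cite{st91,nosv} on $X_L$. In particular, $\{\phi\mid\phi\gg_\w0\}$ is then the set $\Int\wit K_B$ of~\cite{nosv}. The conditions of monotonicity and sublinearity are:
\begin{itemize}
\item[\textbf{(F2)}] $F(\w,\psi)-F(\w,\phi)\ge B(\w)\,(\psi(0)-\phi(0))$ if $\w\in\W$ and $\phi\le_\w\psi$.
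\item[\textbf{(F4)}] $F(\w,\lambda\psi)\ge\lambda F(\w,\psi)$ if $\w\in\W$, $\psi\ge_\w0$ and $\lambda\in[0,1]$.
\end{itemize}
Conditions (F1), (F2) and (F4) are assumed in this section and the next.

\begin{lemma}\label{comparison}
Let $x,z\colon[-r,T]\to\R^m$ be solutions of~\eqref{fde}$_\w$ with Lipschitz initial maps and $L_\w z\ge0$, and let $\lambda\in[0,1]$. If $L_\w x\ge\lambda L_\w z$ on $[-r,0]$, then the same holds on $[-r,T]$.
\end{lemma}
\begin{proof}
For small $\ep>0$, let $x^\ep$ be the solution for $F+\bar\ep$ with initial map $x_0$. Put $w=x^\ep-\lambda z$, which is $C^1$ on $[0,T]$. Let $t\in[0,T]$ be the largest time such that $L_\w w\ge0$ on $[-r,t]$. Then $x^\ep_t\ge_{\w\cdot t}\lambda z_t$, so that (F4) and (F2) give
\[
 w'(t)\ge F(\w{\cdot}t,x^\ep_t)-F(\w{\cdot}t,\lambda z_t)+\bar\ep\ge B(\w{\cdot}t)\,w(t)+\bar\ep\,.
\]
If $t<T$, then by continuity $w'(s)\ge B(\w{\cdot}s)\,w(s)$ on some interval $[t,t']$ with $t'>t$. Since $w(t)\ge0$ and the off-diagonal entries of $B$ are nonnegative, variation of constants gives $w\ge0$ there too. This contradicts the choice of $t$, so $t=T$. Now let $\ep\to0$; the derivatives converge by the equation.
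\end{proof}

\begin{definition}
Given $\w\in\W$ and $\delta>0$, a solution of~\eqref{fde}$_\w$, or a map in $X_L$, is \emph{$\delta$-permanent} (at $\w$) if it is locally Lipschitz and all the components of its image under $L_\w$ lie in $[\delta,1/\delta]$ almost everywhere on its domain. It is \emph{permanent} if this holds for some $\delta>0$.
\end{definition}

Thus $\phi\in X_L$ is permanent at $\w$ exactly when $\phi\gg_\w0$.

\begin{coro}\label{sandwich}
Suppose that~\eqref{fde}$_\w$ has a $\delta$-permanent solution $x$ on $[-r,\infty)$. If $\phi\in X_L$ is $\eta$-permanent at $\w$, then $y=y(\cdot,\w,\phi)$ is defined on $[-r,\infty)$ and is $\delta^2\eta$-permanent.
\end{coro}
\begin{proof}
With $\lambda=\delta\eta\le1$ we have $\lambda L_\w x\le L_\w y\le\lambda^{-1}L_\w x$ on $[-r,0]$. Lemma~\ref{comparison} extends the first inequality to the domain of $y$. In particular $L_\w y\ge0$, so the lemma extends the second one as well. Hence $y$ is bounded, and both claims follow.
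\end{proof}

\section{Long-term behaviour of monotone and sublinear systems}\label{sec-main}

The two remaining hypotheses ask for one well-behaved solution and one point of strong sublinearity.
\begin{itemize}
\item[\textbf{(F5)}] For some $(\w_0,\phi_0)\in\W\times X_L$ and $\ep>0$, the solution $y^0=y(\cdot,\w_0,\phi_0)$ is bounded and $L_{\w_0}y^0\ge\bar\ep$ on $[-r,\infty)$.
\item[\textbf{(F6)}] For some $\w_1\in\W$ and $t_1>0$, we have $y_{t_1}(\w_1,\lambda\psi)\gg_{\w_1\cdot t_1}\lambda\,y_{t_1}(\w_1,\psi)$ whenever $\psi\gg_{\w_1}0$, $\lambda\in(0,1)$ and both sides are defined.
\end{itemize}
By (F1), the derivative of $y^0$ is bounded, so $y^0$ is permanent. For constant $B$, each of our five conditions follows at once from its namesake in~\cite{nosv}. In the case of (F5), the assumption made there is that $y^0$ is bounded and $y^0_t\ge_B\psi_0\gg_B0$ for all $t\ge0$.

\begin{lemma}\label{limit}
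Let $\w_n\to\w$ and $a_n\to-\infty$, and let $x^n$ be a $\delta$-permanent solution of~\eqref{fde}$_{\w_n}$ on $[a_n,\infty)$. Then a subsequence converges, in the $C^1$ norm on every compact interval, to a $\delta$-permanent entire solution of~\eqref{fde}$_\w$.
\end{lemma}
\begin{proof}
The maps $x^n$ and their derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $x\colon\R\to\R^m$. Along it, $(x^n)'(t)=F(\w_n{\cdot}t,x^n_t)\to F(\w{\cdot}t,x_t)$ locally uniformly, because $F$ is continuous. So $x$ is an entire solution, and $L_{\w_n}x^n\to L_\w x$ locally uniformly.
\end{proof}

The next statement is the core of the proof.

\begin{prop}\label{unique}
Under {\rm(F6)}, each system~\eqref{fde}$_\w$ has at most one permanent entire solution.
\end{prop}
\begin{proof}
Let $x$ and $z$ be two of them, and let $\lambda$ be the largest number in $(0,1]$ such that $L_\w x\ge\lambda L_\w z$ on $\R$. It exists by permanence. By symmetry, it suffices to show that $\lambda=1$. Suppose that $\lambda<1$.

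Choose $s_n\to-\infty$ with $\w{\cdot}s_n\to\w_1$. By Lemma~\ref{limit}, we may assume that $x(s_n+\cdot)$ and $z(s_n+\cdot)$ converge to permanent entire solutions $u$ and $v$ of~\eqref{fde}$_{\w_1}$. They satisfy $L_{\w_1}u\ge\lambda L_{\w_1}v$. The solution $y=y(\cdot,\w_1,\lambda v_0)$ is global and permanent by Corollary~\ref{sandwich}. Lemma~\ref{comparison} (with factor $1$) and (F6) give, for some $\ep>0$,
\[
 L_{\w_1}u\ \ge\ L_{\w_1}y\ \ge\ \lambda L_{\w_1}v+\bar\ep\qquad\text{on } I=[t_1-r,t_1]\,.
\]
As $L_{\w_1}u$ and $L_{\w_1}v$ are continuous, there is a $\mu\in(\lambda,1)$ with $L_{\w_1}u\gg\mu L_{\w_1}v$ at every point of $I$. The convergence is uniform on $I$, so $L_\w x\ge\mu L_\w z$ on $s_n+I$ for all large $n$. Lemma~\ref{comparison}, applied at $\w{\cdot}(s_n+t_1)$, extends this inequality to $[s_n+t_1-r,\infty)$. Since $s_n\to-\infty$, it holds on $\R$, contrary to the maximality of $\lambda$.
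\end{proof}

A subset of $\W\times X_L$ is \emph{strongly positive} if $\phi\gg_\w0$ at each of its points $(\w,\phi)$. For constant $B$, the following result is~\cite[Theorem~3.7]{nosv}, together with the uniformity of the attraction.

\begin{theorem}\label{main}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(F4)--(F6)}. Then there is a continuous map $b\colon\W\to X_L$ whose graph $M=\{(\w,b(\w))\mid\w\in\W\}$ is the only strongly positive minimal set of $\tau$. For all $\w\in\W$ and $\phi\gg_\w0$, the solution $y(\cdot,\w,\phi)$ is global and
\begin{equation}\label{attraction}
 \lim_{t\to\infty}\|y_t(\w,\phi)-b(\w{\cdot}t)\|_L=0\,.
\end{equation}
For each $\eta>0$, the limit is uniform over the pairs $(\w,\phi)$ with $\phi$ $\eta$-permanent at~$\w$.
\end{theorem}
\begin{proof}
Let the solution $y^0$ of (F5) be $\delta$-permanent. Given $\w$, choose $t_n\to\infty$ with $\w_0{\cdot}t_n\to\w$. Lemma~\ref{limit}, applied to $y^0(t_n+\cdot)$, gives a $\delta$-permanent entire solution $x^\w$ of~\eqref{fde}$_\w$. Put $b(\w)=x^\w_0\gg_\w0$. By Proposition~\ref{unique}, $x^{\w\cdot t}=x^\w(t+\cdot)$, that is, $y_t(\w,b(\w))=b(\w{\cdot}t)$.

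Also by Proposition~\ref{unique}, $x^\w$ is the only possible limit in Lemma~\ref{limit}, whatever the permanence constant. Hence
\begin{equation}\label{star}
 \|x^n_0-b(\w)\|_L\to0\quad\text{for every sequence $(\w_n,x^n)$ as in Lemma~\ref{limit}.}
\end{equation}
The choice $x^n=x^{\w_n}$ shows that $b$ is continuous.

Next, take $t_n\to\infty$, $\w_n\in\W$, and maps $\phi_n$ which are $\eta$-permanent at $\w_n$. By Corollary~\ref{sandwich}, the solutions $y(\cdot,\w_n,\phi_n)$ are global and $\delta^2\eta$-permanent. Along any subsequence on which $\w_n{\cdot}t_n$ converges, say to $\w$, we have $y_{t_n}(\w_n,\phi_n)\to b(\w)$ by~\eqref{star}, and $b(\w_n{\cdot}t_n)\to b(\w)$ by continuity. As $\W$ is compact, this proves~\eqref{attraction} and its uniformity.

Finally, $M$ is minimal because it is an invariant copy of $\W$. By~\eqref{attraction}, any strongly positive minimal set meets $M$, and so it equals $M$.
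\end{proof}

\section{An application to almost periodic Nicholson systems}\label{sec-nich}

Consider, for delays $r_i>0$ and $1\le i\le m$, the system
\begin{equation}\label{nich}
 y_i'(t)=-\wit d_i(t)\,y_i(t)+\sum_{j=1}^m\wit a_{ij}(t)\,y_j(t)+\wit\beta_i(t)\,y_i(t-r_i)\,e^{-\wit c_i(t)\,y_i(t-r_i)}.
\end{equation}
As in~\cite{nosv}, the coefficients are almost periodic and satisfy, for all $t$, $i$ and $j$,
\begin{equation}\label{coef}
\begin{gathered}
 \wit d_i(t)\ge d_0>0\,,\quad \wit a_{ij}(t)\ge0\,,\quad \wit a_{ii}(t)=0\,,\quad \wit\beta_i(t)>0\,,\quad \wit c_i(t)\ge c_0>0\,,\\
 \gamma(t):=\min_i\Big(\wit d_i(t)-\sum_{j=1}^m\wit a_{ji}(t)\Big)>0\,.
\end{gathered}
\end{equation}
The system is \emph{uniformly persistent at $0$} if there is a $\rho>0$ such that every solution with initial map $\phi\ge0$, $\phi(0)\gg0$, satisfies $y(t)\ge\bar\rho$ for all large $t$.

Let $\W$ be the hull of the coefficients, which carries a minimal almost periodic flow, and let $\w_1\in\W$ represent~\eqref{nich}. There are continuous functions $d_i,a_{ij},\beta_i\ge0$ and $c_i\ge c_0$ on $\W$ with $\wit d_i(t)=d_i(\w_1{\cdot}t)$, and likewise for the others. This gives a family~\eqref{fde} with $r=\max_i r_i$ and
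\[
 F_i(\w,\phi)=-d_i(\w)\,\phi_i(0)+\sum_{j=1}^m a_{ij}(\w)\,\phi_j(0)+\beta_i(\w)\,\phi_i(-r_i)\,e^{-c_i(\w)\,\phi_i(-r_i)}.
\]
The values of $\phi_i$ on $[-r,-r_i)$ do not affect the solution, so the result below applies equally in the phase space $\prod_iC([-r_i,0])$ of~\cite{nosv}. Let $X_+$ be the cone of nonnegative maps in $X$. We use three standard facts~\cite{fink}. A continuous function on $\W$ is almost periodic along each orbit. An almost periodic function which tends to $0$ as $t\to\infty$ is null. The averages over $[t,t+T]$ of a positive almost periodic function converge to a positive number as $T\to\infty$, uniformly in $t$.

\begin{theorem}\label{thm-nich}
Assume that the almost periodic system~\eqref{nich} satisfies~\eqref{coef}, is uniformly persistent at $0$, and
\begin{equation}\label{small}
 r_i\,\wit\beta_i(t)\,\exp\Big(\int_{t-r_i}^t\wit d_i(s)\,ds\Big)\le e\qquad\text{for all } t\in\R,\ 1\le i\le m\,.
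\end{equation}
Then $\tau$ has exactly one minimal set in $\W\times\Int X_+$. It is the graph of a continuous map $b\colon\W\to\Int X_+$, and
\[
 \lim_{t\to\infty}\|y_t(\w,\phi)-b(\w{\cdot}t)\|_\infty=0\qquad\text{if }\w\in\W,\ \phi\ge0\text{ and }\phi(0)\gg0\,.
\]
In particular, each system over the hull, including~\eqref{nich}, has a unique positive almost periodic solution, which attracts all these solutions.
\end{theorem}
\begin{proof}
We apply Theorem~\ref{main} with
\[
 B(\w)=-\diag\big(d_1(\w)+1/r_1,\ \ldots,\ d_m(\w)+1/r_m\big)\,.
\]
Let $\phi\ge0$ with $\phi(0)\gg0$, and $y=y(\cdot,\w,\phi)$. While $y$ is nonnegative, $y_i'\ge-d_i(\w{\cdot}t)\,y_i$ and the delayed terms are bounded. So $y$ is global and
\begin{equation}\label{positive}
 y_i'(t)+\big(d_i(\w{\cdot}t)+1/r_i\big)\,y_i(t)\ge y_i(t)/r_i>0\qquad\text{for }t\ge0\,.
\end{equation}
In particular, $y_r\gg_{\w\cdot r}0$. Condition (F1) is clear, and we check the others.

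\emph{Condition} (F2). By continuity, \eqref{small} extends from the dense orbit of $\w_1$ to $\W$. If $\xi=\psi-\phi\ge_\w0$, integrating $\xi_i'(s)\ge-(d_i(\w{\cdot}s)+1/r_i)\,\xi_i(s)$ over $[-r_i,0]$ therefore gives
\[
 \beta_i(\w)\,\xi_i(-r_i)\le\beta_i(\w)\exp\Big(1+\int_{-r_i}^0d_i(\w{\cdot}s)\,ds\Big)\,\xi_i(0)\le\frac{e^2}{r_i}\,\xi_i(0)\,.
\]
The derivative of $u\mapsto ue^{-cu}$ is at least $-e^{-2}$, and $a_{ij}\ge0$. Hence
\[
 \big(F(\w,\psi)-F(\w,\phi)-B(\w)\,\xi(0)\big)_i\ge\xi_i(0)/r_i-e^{-2}\beta_i(\w)\,\xi_i(-r_i)\ge0\,.
\]

\emph{Condition} (F4). For $\lambda\in[0,1]$ and $u=\psi_i(-r_i)\ge0$,
\begin{equation}\label{gain}
 F_i(\w,\lambda\psi)-\lambda F_i(\w,\psi)=\lambda\,\beta_i(\w)\,u\,\big(e^{-\lambda c_i(\w)u}-e^{-c_i(\w)u}\big)\ge0\,.
\end{equation}

\emph{Condition} (F5). Let $y=y(\cdot,\w_1,\bar1)$ and $S=\sum_iy_i$. Adding the equations gives $S'\le-\gamma S+C$ for a constant $C$. Since $\gamma$ is positive and almost periodic, there is a $T>0$ with $\int_t^{t+T}\gamma\ge1$ for all $t$. Then $S(t+T)\le e^{-1}S(t)+CT$ for $t\ge0$, so $y$ is bounded. By persistence and~\eqref{positive}, the components of $L_{\w_1}y$ have a positive lower bound from some time on. Thus a translate of $y$ satisfies (F5).

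\emph{Condition} (F6). Let $\psi\gg_{\w_1}0$ and $\lambda\in(0,1)$, and put $y=y(\cdot,\w_1,\psi)$ and $w=y(\cdot,\w_1,\lambda\psi)-\lambda y$. We have $L_{\w_1}y\ge0$ by~\eqref{positive}, so $L_{\w_1}w\ge0$ by Lemma~\ref{comparison}. Then (F2) yields
\[
 w'(t)-B(\w_1{\cdot}t)\,w(t)\ge F(\w_1{\cdot}t,\lambda y_t)-\lambda F(\w_1{\cdot}t,y_t)\gg0\qquad\text{for }t\ge0\,,
\]
where the last inequality comes from~\eqref{gain}, $\wit\beta_i>0$ and $y\gg0$. Since $w(0)=0$ and $B$ is diagonal, $w(t)\gg0$ for $t>0$. So $L_{\w_1}w$ is continuous and strictly positive on $[r,2r]$, which is (F6) with $t_1=2r$.

Theorem~\ref{main} now provides $b$, and the stated limit is~\eqref{attraction} for the pair $(\w{\cdot}r,y_r(\w,\phi))$. By that limit, any minimal set in $\W\times\Int X_+$ meets the graph of $b$, and hence equals it. The solution $t\mapsto b(\w{\cdot}t)(0)$ is positive and almost periodic. Any other such solution is asymptotic to it, and so coincides with it.
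\end{proof}

\begin{remark}
Theorem~\ref{thm-nich} contains \cite[Theorem~4.7]{nosv}, where the supremum in $t$ of the left-hand side of~\eqref{small} is required to be strictly less than $e$. It also contains \cite[Theorem~4.5]{nosv}, whose hypothesis $r_i\,(\sup\wit\beta_i)\,e^{r_i\sup\wit d_i}<e$ is more restrictive. In effect, the variable matrix multiplies $y_i$ by $\exp\int\wit d_i$ only on a window of length $r_i$. This is why it does not matter whether $\wit d_i$ minus its mean value has a bounded primitive, and why equality is allowed in~\eqref{small}.
\end{remark}

\end{document}
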